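# Centralizers of periodic Temperley–Lieb and Hecke spin chains at arbitrary anisotropy and twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gainutdinov, Read and Saleur found the centralizer of the periodic Temperley–Lieb algebra on the $g\ell(1|1)$ spin chain. That chain is the XXZ chain at $q^2=-1$ with a particular twist. We determine the centralizer for every $q$ and every twist, by giving a basis of the intertwiners between any two sectors of any two twisted XXZ chains. Each basis element is a product of at most two divided powers, or an explicit reflection operator. We then treat the periodic $U_qg\ell(n)$ chain at a root of unity, for all $n$. On families of sectors with fixed residues of the colour numbers, equal residues being adjacent, we prove that the centralizer is the classical Schur algebra of a Levi subgroup. Both results come from identifying intertwiners with twisted traces on quantum matrices.

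## 1 Introduction

The operators commuting with all the local energy densities of a spin chain control its degeneracies and much of its indecomposable structure. They are therefore a basic tool in the lattice approach to logarithmic conformal field theory [2]. For the open XXZ chain the densities generate the Temperley–Lieb (TL) algebra, and the centralizer is the image of Lusztig's quantum group. Closing the chain destroys most of this symmetry, and what survives depends on the anisotropy $q$ and on the twist.

The surviving algebra was determined in [1] for the $g\ell(1|1)$ chain, by a free-fermion calculation. It is generated by the odd divided powers, the Cartan generators and two operators exchanging the polarized states. Away from that point, intertwiners built from divided powers have long been known [3, 4, 5]. The closest earlier work is that of Pinet and Saint-Aubin [6]. They constructed such maps between differently twisted sectors and obtained the Loewy diagrams of all sectors over $\mathbb C$. They name the description of the morphism spaces as a possible application. Their maps were recently used to bound degeneracies of the XXZ Hamiltonian [7].

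The present paper solves this problem. We show in Sec. 3 that intertwiners are twisted traces on the algebra of quantum matrices. For the XXZ chain the trace condition is a two-term recurrence, whose solution is **Thm. 3.4**. It holds for all $q$, all pairs of twists and all characteristics, and contains the main theorem of [1]. The proof uses neither fermions nor Loewy diagrams. A recurrence of the same kind was used by Hadfield and Krähmer [8] for the twisted homology of quantum $SL(2)$, with $q$ not a root of unity.

In Sec. 4 we pass to $n$ colours. Loop symmetries of such Hamiltonians at roots of unity were found in [9], but these do not in general commute with the individual densities. **Thm. 4.1** gives the exact centralizer on the families of sectors described in the abstract. When all colour numbers are divisible by the order of $q^2$, and the segments of App. B all start at the same point, it is a spin-chain form of the imaginary Howe duality of Kleshchev and Muth [10]. The new cases are those with non-zero or unequal residues.

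All statements concern finite chains. The two longer proofs are given in the appendices.

### 1.1 Notations

- $\mathbb K$: an algebraically closed field of any characteristic, with $q\in\mathbb K^\times$.
- $\widehat H_N$: the affine Hecke algebra of $GL_N$.
- $M(\mu;z)$: the sector with colour numbers $\mu$ and twist $z$.
- $\alpha_i,\beta_i$: the endpoints of a sector. Primes refer to the target of a map.
- $\mathcal O$: the algebra of quantum $n\times n$ matrices, with determinant $D$.
- $S(n,m)=\mathrm{End}_{S_m}((\mathbb K^n)^{\otimes m})$: the classical Schur algebra.

## 2 Preliminaries

### 2.1 The twisted spin chain

Let $V$ have basis $v_1,\dots,v_n$, and define

$$
T(v_i\otimes v_j)=\begin{cases}q\,v_i\otimes v_i,& i=j,\\ v_j\otimes v_i,& i>j,\\ v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j,& i<j.\end{cases}
$$

On $V^{\otimes N}$, let $T_j$ be $T$ acting on sites $j,j+1$, and put $e_j=q-T_j$. A twist $z\in(\mathbb K^\times)^n$ defines the translation

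$$
u_z(v_{i_1}\otimes\cdots\otimes v_{i_N})=z_{i_N}\,v_{i_N}\otimes v_{i_1}\otimes\cdots\otimes v_{i_{N-1}},
$$

and the closing density is $e_N=u_ze_{N-1}u_z^{-1}$. The $T_j$ and $u_z^{\pm1}$ represent $\widehat H_N$. For $n=2$ this is the twisted XXZ representation of the affine TL algebra with loop weight $q+q^{-1}$, up to the normalization of $u_z$.

The words containing $\mu_i$ letters $i$ span a submodule $M(\mu;z)$, which we call a *sector*. Its *endpoints* are

$$
\alpha_i=z_iq^{-\mu_i},\qquad \beta_i=z_iq^{\mu_i}.
$$

Different sectors may carry different twists. The centralizer of a chain is the direct sum of the spaces $\mathrm{Hom}(M,M')$ over all pairs of its sectors. Here Hom and End are always taken over $\widehat H_N$.

### 2.2 A relation with the $g\ell(1|1)$ chain

Take $n=2$, $N=2L$ and $q=-\sqrt{-1}$. By [1, Sec. 2.2], the periodic $g\ell(1|1)$ chain is the above chain with $z_1/z_2=-(-1)^{S^z}$, up to rescaling each $e_j$. The Jones–Temperley–Lieb algebra used there contains only even translations. Such variants reduce to our setting.

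**Lemma 2.1.** *Suppose $N\neq0$ in $\mathbb K$. The maps $M(\mu;z)\to M(\nu;w)$ commuting with $e_1,\dots,e_N$ form the space*

$$
\bigoplus_{\zeta\in\mathbb K^\times}\mathrm{Hom}\big(M(\mu;z),M(\nu;\zeta w)\big).
$$

*Those commuting also with $u^2$ are given by the terms $\zeta=\pm1$.*

*Proof.* The map $X\mapsto u_wXu_z^{-1}$ preserves the space in question. Its $N$-th power is a non-zero scalar, so it is diagonalizable. The eigenvalue $\zeta^{-1}$ means $u_{\zeta w}X=Xu_z$. ∎

## 3 Symmetries for the XXZ spin chain

### 3.1 Quantum matrix results

The algebra $\mathcal O$ has generators $x_{ij}$, $1\le i,j\le n$. For $i<k$ and $j<l$, the entries $(a,b,c,d)=(x_{ij},x_{il},x_{kj},x_{kl})$ satisfy

$$
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\\
bc=cb,\qquad ad-da=(q-q^{-1})bc.
\end{gathered}\tag{3.1}
$$

We use the following standard facts [11]. The algebra $\mathcal O$ is a domain, and ordered monomials form a basis. It is a bialgebra with $\Delta x_{ij}=\sum_kx_{ik}\otimes x_{kj}$. The determinant

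$$
D=\sum_{\sigma\in S_n}(-q)^{\mathrm{inv}\,\sigma}x_{1\sigma(1)}\cdots x_{n\sigma(n)}
$$

is central and group-like.

For words $I,J$ write $x_{IJ}=x_{i_1j_1}\cdots x_{i_Nj_N}$. Relations (3.1) say exactly that $T$ commutes with the matrix $(x_{IJ})$ for $N=2$. Hence the operators commuting with $T_1,\dots,T_{N-1}$ are precisely those of the form

$$
X_{IJ}=\tau(x_{IJ}),
$$

with $\tau$ a linear functional on the degree $N$ part of $\mathcal O$. Composition of operators is dual to $\Delta$. Let $\mathcal O_{\nu,\mu}$ be the span of the $x_{IJ}$ with $I$ of content $\nu$ and $J$ of content $\mu$.

**Proposition 3.1.** *The space $\mathrm{Hom}(M(\mu;z),M(\nu;w))$ consists of the functionals on $\mathcal O_{\nu,\mu}$ such that*

$$
z_j\,\tau(x_{ij}y)=w_i\,\tau(y\,x_{ij})\qquad\text{for all } i,j,y.\tag{3.2}
$$

*Proof.* Take $y=x_{IJ}$. The two sides are the matrix elements of $Xu_z$ and $u_wX$ from the word $Jj$ to the word $iI$. ∎

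We call such a functional a *twisted trace*.

### 3.2 Divided powers

For the rest of this section $n=2$, $M=M(\mu;z)$ and $M'=M(\nu;w)$. A basis of $\mathcal O_{\nu,\mu}$ is

$$
\xi_k=a^ib^jc^kd^l,\qquad i=\mu_1-k,\quad j=k+\nu_1-\mu_1,\quad l=\nu_2-k,\tag{3.3}
$$

where $k$ runs from $k_-=\max(0,\mu_1-\nu_1)$ to $k_+=\min(\mu_1,\nu_2)$.

**Definition 3.2.** Consider the functional equal to $1$ on $\xi_{k_-}$ and to $0$ on the other $\xi_k$. Its operator is denoted $E^{(\nu_1-\mu_1)}$ if $\nu_1\ge\mu_1$, and $F^{(\mu_1-\nu_1)}$ if $\nu_1\le\mu_1$.

The operator $E^{(j)}$ changes $j$ letters $2$ into $1$ in all possible ways, each with a power of $q$ as coefficient. The operator $F^{(k)}$ does the reverse. Up to normalization on each sector, these are Lusztig's divided powers.

**Lemma 3.3.** *The map $E^{(j)}:M\to M'$ is an intertwiner if and only if*

$$
\alpha_1'=\alpha_1\ \ (\text{if }\mu_1>0),\qquad \alpha_2'=\alpha_2\ \ (\text{if }\nu_2>0),\qquad \beta_1'=\beta_2\ \ (\text{if }j>0).
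$$

*The map $F^{(k)}:M\to M'$ is an intertwiner if and only if*

$$
\beta_1'=\beta_1\ \ (\text{if }\nu_1>0),\qquad \beta_2'=\beta_2\ \ (\text{if }\mu_2>0),\qquad \alpha_2'=\alpha_1\ \ (\text{if }k>0).
$$

These intertwiners are essentially those of [6]. When no colour is absent, a non-trivial $E^{(j)}$ exchanges the two $\beta$'s, and a non-trivial $F^{(k)}$ exchanges the two $\alpha$'s.

### 3.3 The centralizer

Call the pair $(M,M')$ *resonant* if $\beta_1'=\beta_2$ and $\alpha_2'=\alpha_1$.

**Theorem 3.4.** *For all $q,z,w,\mu,\nu$, the space $\mathrm{Hom}(M,M')$ is as follows.*

1. *Suppose the pair is not resonant. Then the space is spanned by the operator of Def. 3.2 if the conditions of Lem. 3.3 hold, and is zero otherwise.*

2. *Suppose the pair is resonant and $q^{2\nu_1}\ne q^{2\mu_2}$. Then the space is spanned by the rank one operator $F^{(\nu_2)}E^{(\mu_2)}$ if $\beta_1=\alpha_2$, and is zero otherwise.*

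3. *Suppose the pair is resonant and $q^{2\nu_1}=q^{2\mu_2}$. Put*
$$
K=\{k\in\mathbb Z:\ k_-\le k\le k_+,\ \ q^{2k}\alpha_1=\alpha_2\}.
$$
*If $K\neq\emptyset$, a basis is*
$$
F^{(k)}E^{(k+\nu_1-\mu_1)},\qquad k\in K.
$$
*If $K=\emptyset$, the space is zero unless $\nu=(\mu_2,\mu_1)$. In that case it is spanned by the operator $R$ with*
$$
\tau(\xi_k)=\prod_{t=k}^{\mu_1-1}q^{2t+\mu_2-\mu_1+1}\,\frac{1-q^{2(t-\mu_1)}}{1-q^{2t}\alpha_1/\alpha_2}.\tag{3.4}
$$

*In each product, both factors are intertwiners for a suitable twist of the intermediate sector.*

Lem. 3.3 and Thm. 3.4 are proved in App. A. The reflection $R$ is a form of the standard intertwiner between induced modules [12]. The theorem shows that it is the only symmetry needed beyond the divided powers.

### 3.4 A note on the untwisted chain

Let $z=w=(1,1)$, and let $q$ have odd order $\ell\ge3$. Resonance then means $\nu_1\equiv\mu_2\pmod\ell$. Without it, the only intertwiners are the scalars, for $\nu=\mu$. With it,

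$$
\dim\mathrm{Hom}(M,M')=\#\{k_-\le k\le k_+:\ 2k\equiv\mu_1-\mu_2\!\!\pmod\ell\},
$$

except that the dimension is $1$ when this set is empty and $\nu=(\mu_2,\mu_1)$.

If $\mu_1\not\equiv\mu_2$, the product $F^{(k)}E^{(j)}$ passes through a sector with the non-trivial twist $(q^j,q^{-j})$. Such auxiliary twisted sectors also occur in [7]. Together with $R$, they account for all the symmetries of these sectors.

### 3.5 A note on the $g\ell(1|1)$ chain

Let $\mathbb K=\mathbb C$ and $q^2=-1$. Give the sector $\mu=(L+s,L-s)$ the twist $(q^{s+1},q^{-s-1})$. Then

$$
\alpha_2=-\alpha_1=-q^{1-L},\qquad \beta_2=-\beta_1=-(-1)^sq^{L+1}.
$$

We apply Lem. 2.1 to a target of spin $s'$. Each condition in Lem. 3.3, and resonance, forces $\zeta=\pm1$.

The pair is resonant exactly when $\zeta=-1$ and $s'-s$ is even. Case 3 then applies, and $K$ is the set of odd $k$ in the range. The operator $R$ occurs only between the two polarized states. The non-resonant pairs contribute the identity of each sector and the odd divided powers.

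The centralizer therefore has a basis consisting of:

- the $2L+1$ projectors onto sectors;
- the $2L(L+1)$ maps $E^{(j)}$, $F^{(k)}$ with odd exponent;
- the $\frac16L(L+1)(2L+1)$ products $F^{(k)}E^{(j)}$, one for each monomial $a^ib^jc^kd^l$ of degree $2L$ with $j,k$ odd;
- the two maps $E^{(2L)}$ and $F^{(2L)}$.

This recovers the main theorem of [1], together with a basis and the dimension.

## 4 Symmetries for the $U_qg\ell(n)$ spin chain

Let $q^2$ have finite order $\ell\ge2$. Fix $\alpha_i\in\mathbb K^\times$ and residues $r_i\in\{0,\dots,\ell-1\}$, and put $\beta_i=\alpha_iq^{2r_i}$. For $\lambda\in\mathbb N^n$, let $M_\lambda$ be the sector with

$$
\mu_i=r_i+\ell\lambda_i,\qquad z_i=\alpha_iq^{\mu_i}.
$$

All these sectors have endpoints $\alpha_i,\beta_i$. Set

$$
\mathcal C=\bigoplus_{|\lambda|=m}M_\lambda,\qquad N=\sum_ir_i+\ell m.
$$

We assume that the colours are cut into intervals of sizes $n_1,\dots,n_g$ such that:

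- $(\alpha_i,\beta_i)$ is constant on each interval;
- $\alpha_i\ne\alpha_j$ and $\beta_i\ne\beta_j$ when $i,j$ lie in different intervals.

For $q$ of odd order and $\alpha_i=q^{-r_i}$, the chain is untwisted. The assumption then just says that equal residues $r_i$ are adjacent.

**Theorem 4.1.** *There is an isomorphism of algebras*

$$
\mathrm{End}(\mathcal C)\cong\bigoplus_{m_1+\dots+m_g=m}S(n_1,m_1)\otimes\cdots\otimes S(n_g,m_g).
$$

*It sends the projector onto $M_\lambda$ to the idempotent of weight $\lambda$. The algebra is generated by these projectors and by the divided powers of order $\ell h$, $h\ge1$, that change a colour into an adjacent colour of the same interval.*

For $g=1$ we obtain a Schur–Weyl duality with the classical group $GL_n$.

**Corollary 4.2.** *Let $\operatorname{char}\mathbb K=0$, $g=1$ and $r_i=r$. Then*

$$
\mathcal C\cong\bigoplus_\Lambda V_\Lambda\otimes\mathcal L_\Lambda .
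$$

*Here $\Lambda$ runs over the partitions of $m$ with at most $n$ parts, and $V_\Lambda$ is the irreducible $GL_n$-module. The $\mathcal L_\Lambda$ are pairwise non-isomorphic simple $\widehat H_N$-modules, and*

$$
\dim\mathcal L_\Lambda=N!\,\det\left[\frac1{(r+\ell(\Lambda_i-i+j))!}\right]_{i,j=1}^n ,
$$

*where entries with a negative argument are zero. In particular, $S(n,m)$ and the image of $\widehat H_N$ are mutual centralizers.*

Both statements are proved in App. B. For $n=2$, semisimplicity is case (i) of [6]. For $n=\ell=2$, the corollary corresponds to the $s\ell(2)$ symmetry of the antiperiodic chain in [1].

## 5 Conclusion

The centralizer of the periodic XXZ chain is now known for every anisotropy and twist. The odd quantum group of [1] is the case $q^2=-1$ of a general rule, in which divided powers exchange the endpoints of a sector.

For $n\ge3$, Prop. 3.1 is valid for all sectors, but we have solved (3.2) only under the assumption of Sec. 4. We do not determine the intertwiners between the remaining sectors, and we make no claim about scaling limits.

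## Appendix A: A proof for the centralizer in rank two

Write $\tau_k=\tau(\xi_k)$ and $\tau_{k_++1}=0$, with $i,j,l$ as in (3.3). Induction on (3.1) gives

$$
d^la=ad^l-q(1-q^{-2l})\,bc\,d^{l-1},\qquad da^i=a^id-q(1-q^{-2i})\,a^{i-1}bc.\tag{A1}
$$

It suffices to impose (3.2) for ordered monomials $y$. So $y$ is some $\xi_k$ with one letter removed, and there are four cases:

- Removing $b$ gives $by=q^{-i}\xi_k$ and $yb=q^{-l}\xi_k$.
- Removing $c$ gives $cy=q^{-i}\xi_k$ and $yc=q^{-l}\xi_k$.
- Removing $a$ gives $ay=\xi_k$ and $ya=q^{-j-k}\xi_k-q(1-q^{-2l})\xi_{k+1}$.
- Removing $d$ gives $yd=\xi_k$ and $dy=q^{-j-k}\xi_k-q(1-q^{-2i})\xi_{k+1}$.

We also have $z_1/w_1=q^{k-j}\alpha_1/\alpha_1'$ and $w_2/z_2=q^{k-j}\alpha_2'/\alpha_2$. Thus (3.2) is equivalent to

$$
(\beta_2-\beta_1')\,\tau_k=0\quad(j>0),\qquad(\alpha_1-\alpha_2')\,\tau_k=0\quad(k>0),\tag{A2}
$$

$$
(1-q^{2k}\alpha_1/\alpha_1')\,\tau_k=q^{j+k+1}(1-q^{-2l})\,\tau_{k+1}\qquad(i>0),\tag{A3}
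$$

$$
(1-q^{2k}\alpha_2'/\alpha_2)\,\tau_k=q^{j+k+1}(1-q^{-2i})\,\tau_{k+1}\qquad(l>0).\tag{A4}
$$

**Proof of Lem. 3.3.** Only $\tau_{k_-}$ is non-zero, so only the equations at $k_-$ matter. If $k_-=0$, they are the conditions stated for $E^{(j)}$. If $j=0$, then $i=\nu_1$ and $l=\mu_2$. The conditions $\alpha_1'=q^{2k}\alpha_1$ and $\alpha_2=q^{2k}\alpha_2'$ then read $\beta_1'=\beta_1$ and $\beta_2'=\beta_2$. ∎

**Proof of Thm. 3.4.**

*Case 1.* For $k>k_-$ both $j$ and $k$ are positive, so (A2) gives $\tau_k=0$. Lem. 3.3 now applies.

In the other two cases (A2) holds automatically. Put

$$
\rho_k=q^{2k}\alpha_1/\alpha_2,\qquad \kappa=\alpha_1'/\alpha_2=q^{2(\mu_2-\nu_1)}=q^{2(l-i)}.
$$

The left sides of (A3) and (A4) become $(1-\rho_k/\kappa)\tau_k$ and $(1-\rho_k)\tau_k$.

*Case 2: $\kappa\ne1$.* For $k<k_+$ both equations apply. Subtracting (A4) from $\kappa$ times (A3) gives $\tau_k=q^{j+k+1}\tau_{k+1}$. A solution is therefore determined by $\tau_{k_+}$.

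At $k_+$ exactly one of $i,l$ vanishes. In either case the remaining equation allows $\tau_{k_+}\ne0$ only if $\rho_{k_+}=q^{-2i}$, that is, $\beta_1=\alpha_2$.

Conversely, suppose $\beta_1=\alpha_2$. Take the one-dimensional sector $(N,0)$ with $\alpha_1''=\alpha_1$, so that $\beta_1''=\alpha_1q^{2N}=\beta_2$. By Lem. 3.3, the map $E^{(\mu_2)}$ into it and the map $F^{(\nu_2)}$ out of it are intertwiners. Both are non-zero, so their product has rank one.

*Case 3: $\kappa=1$.* Equations (A3) and (A4) merge into

$$
(1-\rho_k)\,\tau_k=q^{j+k+1}(1-q^{-2l})\,\tau_{k+1}\qquad\text{whenever }(i,l)\ne(0,0).\tag{A5}
$$

The value $(i,l)=(0,0)$ occurs only at $k=k_+$, and only if $\nu=(\mu_2,\mu_1)$. If $K=\emptyset$, solving (A5) downwards gives either zero or the multiples of (3.4), as claimed.

Now let $K\ne\emptyset$. We claim that the largest $k$ with $\tau_k\ne0$ lies in $K$. By (A5), this could fail only if that index is $k_+\notin K$ and $(i,l)=(0,0)$ there.

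In that situation put $k_0=\max K$. For $k_0\le k<k_+$ we have $l=k_+-k$. Moreover $q^{2l}\ne1$, since otherwise $k_0+l\in K$. So (A5) at $k_0$ gives $\tau_{k_0+1}=0$, and the following equations give $\tau_{k_0+2}=\dots=\tau_{k_+}=0$. This contradiction proves the claim, and hence $\dim\mathrm{Hom}(M,M')\le|K|$.

For the opposite inequality, fix $k\in K$ and put $j=k+\nu_1-\mu_1$. Since $q^{2\mu_2}=q^{2\nu_1}$, we have

$$
\beta_2/\beta_1=q^{2(k+\mu_2-\mu_1)}=q^{2j},\qquad \beta_2'=\alpha_1q^{2\nu_2}=\beta_1.
$$

Take the intermediate sector $(\mu_1+j,\mu_2-j)$ with $\alpha''=\alpha$. Then $\beta''=(\beta_2,\beta_1)=\beta'$. By Lem. 3.3, both $E^{(j)}$ and $F^{(k)}$ are intertwiners.

Their product lowers at most $k$ sites, so its functional vanishes on $\xi_{k'}$ for $k'>k$. On $\xi_k$ exactly one intermediate word contributes, and the value is a power of $q$. The $|K|$ products are thus linearly independent. ∎

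## Appendix B: A proof for the centralizer in rank $n$

The proof consists of four lemmas. The first reduces to a single interval. The next two bound the dimension from above, and the last constructs enough intertwiners.

Give $x_{ij}$ the weight $ij$. In the last relation of (3.1), the term $bc$ has smaller weight than $ad$. The associated graded algebra is therefore the skew polynomial ring obtained by dropping that term.

For a monomial $x^A\in\mathcal O_{\nu,\mu}$ with exponent matrix $A$, put

$$
A^{\leftarrow}_{ij}=\sum_{k<j}A_{ik},\qquad A^{\downarrow}_{ij}=\sum_{k>i}A_{kj}.
$$

Let $y$ be $x^A$ with one letter $x_{ij}$ removed. In the skew polynomial ring,

$$
x_{ij}\,y=q^{\nu_i-\mu_j+2A^{\downarrow}_{ij}-2A^{\leftarrow}_{ij}}\;y\,x_{ij}.
$$

In that ring, (3.2) therefore says that $\tau(x^A)=0$ unless

$$
\alpha_j\,q^{2A^{\downarrow}_{ij}}=\alpha_i'\,q^{2A^{\leftarrow}_{ij}}\qquad\text{whenever }A_{ij}>0.\tag{B1}
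$$

We call $A$ *admissible* if (B1) holds.

**Lemma B.1.** *It suffices to prove Thm. 4.1 for $g=1$.*

*Proof.* We show that a twisted trace between two sectors of $\mathcal C$ vanishes on the ideal generated by the entries outside the diagonal blocks.

Let $i>j$ lie in different intervals. By induction from the lower left corner, $\tau$ kills the ideal generated by the other $x_{kl}$ with $k\ge i$ and $l\le j$. Modulo this ideal, $x_{ij}$ commutes with every generator as it does in the skew polynomial ring. Words outside the ideal have $A^{\leftarrow}_{ij}=A^{\downarrow}_{ij}=0$. Thus (3.2) gives $(\alpha_j-\alpha_i)\,\tau(x_{ij}y)=0$, so $\tau(x_{ij}y)=0$. Rotating words by (3.2) shows that $\tau$ kills the two-sided ideal of $x_{ij}$.

For $i<j$, start from the upper right corner. Now $A^{\leftarrow}_{ij}=\nu_i-A_{ij}$ and $A^{\downarrow}_{ij}=\mu_j-A_{ij}$. So (B1) would require $\beta_j=\beta_i$, which is false.

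The quotient by all these entries is the tensor product of the quantum matrix bialgebras of the blocks. Each relation (3.2) involves one factor only. The twisted traces therefore form the tensor product of the spaces of twisted traces on the factors, compatibly with multiplication. Summing over the degrees of the blocks gives the direct sum in Thm. 4.1. ∎

From now on $g=1$, $\alpha_i=\alpha$ and $r_i=r$. We write $\mathfrak Z(\alpha,r)$ for $\mathrm{End}(\mathcal C)$, viewed as an algebra of twisted traces. The cases $n=1$ and $N=0$ are trivial.

**Lemma B.2.** $\dim\mathfrak Z(\alpha,0)\le\dim S(n,m)$.

*Proof.* Let $\tau\ne0$, and let $x^A$ have least weight among the monomials with $\tau(x^A)\ne0$. Terms of lower weight drop out of (3.2), so $A$ is admissible. A twisted trace is thus determined by its values on admissible monomials.

Here (B1) reads $A^{\downarrow}_{ij}\equiv A^{\leftarrow}_{ij}\pmod\ell$, and all column sums are divisible by $\ell$. Suppose some entry is not divisible by $\ell$. Take the top row containing such an entry, and the leftmost such entry $(i,j)$ in it. Then $A^{\leftarrow}_{ij}\equiv0$, whereas $A^{\downarrow}_{ij}\equiv-A_{ij}\not\equiv0$. This contradicts admissibility.

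Hence $A=\ell B$, where the entries of $B$ sum to $m$. There are $\binom{n^2+m-1}{m}=\dim S(n,m)$ such matrices. ∎

For the next step we use the commuting Bernstein elements

$$
Y_j=T_{j-1}\cdots T_1\,u_z\,T_{N-1}^{-1}\cdots T_j^{-1}.
$$

A *weight* of a module is a sequence of simultaneous generalized eigenvalues of $Y_1,\dots,Y_N$.

Apply $Y_j$ to the sorted word $v_1^{\otimes\mu_1}\otimes\cdots\otimes v_n^{\otimes\mu_n}$, and let site $j$ carry the $p$-th letter of colour $i$. This letter travels once around the chain and passes the other colours with coefficient $1$. It collects $q^{-(\mu_i-p)}$, then $z_i$, then $q^{p-1}$. The eigenvalue is thus $\alpha_iq^{2p-1}$.

The sorted word is also an eigenvector of the $T_j$ inside each colour, and it generates the sector. Comparing dimensions, $M(\mu;z)$ is the module induced from the one-dimensional modules of the *segments*

$$
(\alpha_iq,\ \alpha_iq^3,\ \dots,\ \alpha_iq^{2\mu_i-1}),\qquad i=1,\dots,n.
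$$

We recall four known facts about finite-dimensional modules, for $q^2\ne1$. Results proved for quiver Hecke algebras are transferred by the isomorphism of [16].

- **(H1)** The weights of an induced module are the shuffles of the weights of its factors [13].
- **(H2)** A simple $\widehat H_n$-module with weight $(\gamma,\dots,\gamma)$ is free of rank one over the finite Hecke algebra [14, 13].
- **(H3)** Let $P$ be simple, with all eigenvalues in $\gamma q^{2\mathbb Z}$. Let $c_x$ be the number of entries equal to $x$ in a weight of $P$. Let $\varepsilon$, respectively $\varepsilon^*$, be the greatest length of an initial, respectively final, run of $\gamma$'s in a weight of $P$. Then
$$
\varepsilon+\varepsilon^*\ge2c_\gamma-c_{\gamma q^2}-c_{\gamma q^{-2}}.
$$
This is the non-negativity of the jump function [15, §6.1].
- **(H4)** Under the duality given by the anti-automorphism fixing all $T_j$ and $Y_j$, simple modules are self-dual. The dual of an induced module is induced from the dual factors in reverse order [13, 15].

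**Lemma B.3.** *For $1\le r<\ell$, the map $\tau\mapsto\tau(D\,\cdot)$ embeds $\mathfrak Z(\alpha,r)$ in $\mathfrak Z(q\alpha,r-1)$ as a vector space.*

*Proof.* Since $D$ is central, $\tau(D\,\cdot)$ is a twisted trace for the same twists, with every colour number lowered by one. So the map is well defined, and it respects the decomposition into pairs of sectors.

Let $X:M_\lambda\to M_{\lambda'}$ be a non-zero intertwiner, and let $P$ be a simple submodule of its image. Put $\gamma=\alpha q$, and let $f$ be the indicator function of $\ell\mathbb Z$. A segment of length $t\equiv r$ contributes

$$
\sum_{p=0}^{t-1}\big(2f(p)-f(p-1)-f(p+1)\big)=f(0)-f(-1)+f(t-1)-f(t)=1+\delta_{r,1}
$$

to the right side of (H3).

Adjacent entries of a segment are distinct, and a segment ends in $\gamma$ only if $r=1$. So (H1) gives $\varepsilon^*\le n\,\delta_{r,1}$. It follows from (H3) that $\varepsilon\ge n$.

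The generalized eigenspace $Y_1=\dots=Y_n=\gamma$ of $P$ is therefore a non-zero $\widehat H_n$-module. By (H2), the antisymmetrizer

$$
\Pi=\sum_{\sigma\in S_n}(-q)^{-\mathrm{inv}\,\sigma}T_\sigma
$$

of the first $n$ sites acts non-trivially on it. Hence $X\Pi=\Pi X\ne0$.

For each $j<n$, the element $\Pi$ has $e_j$ as a left factor. The image of $q-T$ is spanned by the vectors $v_i\otimes v_k-q\,v_k\otimes v_i$ with $i<k$. So the image of $\Pi$ lies in $\omega\otimes V^{\otimes(N-n)}$, where

$$
\omega=\sum_{\sigma\in S_n}(-q)^{\mathrm{inv}\,\sigma}v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}.
$$

Thus $X(\omega\otimes v_J)\ne0$ for some word $J$.

For any $i_1,\dots,i_n$, the sum $\sum_\sigma(-q)^{\mathrm{inv}\,\sigma}x_{i_1\sigma(1)}\cdots x_{i_n\sigma(n)}$ is a scalar multiple of $D$ [11]. Every coefficient of $X(\omega\otimes v_J)$ is therefore a multiple of some $\tau(Dx_{IJ})$. Hence $\tau(D\,\cdot)\ne0$. ∎

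The last lemma is a version of the quantum Frobenius map and its splitting; compare [11, 17].

**Lemma B.4.** *There is an algebra homomorphism $\mathfrak Z(\alpha,r)\to S(n,m)$ that maps the subalgebra generated by the operators listed in Thm. 4.1 onto $S(n,m)$.*

*Proof.* The summands of $\Delta x_{ij}$ commute up to $q^2$, which has order $\ell$. The $q$-binomial theorem gives

$$
\Delta(x_{ij}^\ell)=\sum_kx_{ik}^\ell\otimes x_{kj}^\ell .
$$

By (3.1) and (A1), the elements $x_{ij}^\ell$ satisfy (3.1) with $q$ replaced by $\eta=q^{\ell^2}=\pm1$. They thus generate a copy $\mathcal Z$ of the quantum matrix bialgebra with parameter $\eta$.

Let $\mathcal Z_m$ be its part of degree $m$ in these generators. Its dual algebra is $S(n,m)$. This is clear for $\eta=1$. For $\eta=-1$, multiplying each word by $(-1)^{\mathrm{inv}}$ turns $-T_j$ into the ordinary transposition.

Since $D$ is group-like and $\mathcal O$ is a domain, $D^r\mathcal Z_m$ is a subcoalgebra isomorphic to $\mathcal Z_m$. Restricting functionals to it gives the required homomorphism. It sends the projector onto $M_\lambda$ to the idempotent of weight $\lambda$.

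Now set to zero all off-diagonal generators except $x_{p,p+1}$. This kills every term $bc$ in (3.1), so the quotient is a skew polynomial ring. In it, consider the functional dual to a monomial

$$
x_{p,p+1}^{\ell h}\prod_ix_{ii}^{A_{ii}},\qquad A_{ii}\equiv r\pmod\ell .
$$

Up to normalization, this is the divided power of order $\ell h$ on one sector.

The monomial is admissible. At the entry $(p,p+1)$, condition (B1) reads $A_{p+1,p+1}\equiv A_{pp}$, and at the diagonal entries both sums vanish. So the functional lies in $\mathfrak Z(\alpha,r)$. The same holds with $x_{p+1,p}$, for which the two sums are $0$ or $\ell h$ at every non-zero entry.

In both quotients $D$ becomes $x_{11}\cdots x_{nn}$. The restriction of our functional to $D^r\mathcal Z_m$ is therefore a non-zero multiple of the classical divided power of order $h$ on the corresponding weight space. These divided powers and the weight idempotents generate $S(n,m)$ over any field [18]. ∎

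**Proof of Thm. 4.1.** Lems. B.2 and B.3 give $\dim\mathfrak Z(\alpha,r)\le\dim S(n,m)$. The surjection of Lem. B.4 is therefore an isomorphism, and the listed operators generate. Lem. B.1 extends this to all $g$. ∎

**Proof of Cor. 4.2.** In characteristic zero $S(n,m)$ is semisimple. So $\mathcal C=\bigoplus_\Lambda V_\Lambda\otimes\mathcal L_\Lambda$, with $\dim\mathrm{Hom}(\mathcal L_\Lambda,\mathcal L_{\Lambda'})=\delta_{\Lambda\Lambda'}$.

By (H4), the dual of $M_\lambda$ is the sector with $\lambda$ reversed. Thus $\mathcal C$ is self-dual. A simple quotient $P$ of $\mathcal L_\Lambda$ consequently embeds in $\mathcal C$, and so in some $\mathcal L_{\Lambda'}$. The composite $\mathcal L_\Lambda\to P\to\mathcal L_{\Lambda'}$ is non-zero. Hence $\Lambda'=\Lambda$ and the composite is invertible, which shows that $\mathcal L_\Lambda\cong P$ is simple. The double centralizer property follows from semisimplicity.

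Finally, the weight space of weight $\lambda$ is $M_\lambda$, of dimension $N!/\prod_i(r+\ell\lambda_i)!$. Weyl's character formula gives

$$
\dim\mathcal L_\Lambda=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\dim M_{(\Lambda_i-i+\sigma(i))_i},
$$

where terms with a negative component are zero. This is the stated determinant. ∎

## References

[1] A. M. Gainutdinov, N. Read, H. Saleur, *Continuum limit and symmetries of the periodic $g\ell(1|1)$ spin chain*, arXiv:1112.3403.

[2] N. Read, H. Saleur, *Enlarged symmetry algebras of spin chains, loop models, and S-matrices*, Nucl. Phys. B 777 (2007) 263.

[3] V. Pasquier, H. Saleur, *Common structures between finite systems and conformal field theories through quantum groups*, Nucl. Phys. B 330 (1990) 523.

[4] T. Deguchi, K. Fabricius, B. M. McCoy, *The $sl_2$ loop algebra symmetry of the six-vertex model at roots of unity*, J. Stat. Phys. 102 (2001) 701.

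[5] A. Morin-Duchesne, Y. Saint-Aubin, *Jordan cells of periodic loop models*, arXiv:1302.5483.

[6] T. Pinet, Y. Saint-Aubin, *Spin chains as modules over the affine Temperley–Lieb algebra*, arXiv:2205.02649.

[7] Y. Hu, F. Gerken, T. Posske, *Hidden twisted sectors and exponential degeneracy in root-of-unity XXZ Heisenberg chains*, arXiv:2602.15098.

[8] T. Hadfield, U. Krähmer, *Twisted homology of quantum SL(2)*, arXiv:math/0405249.

[9] C. Korff, B. M. McCoy, *Loop symmetry of integrable vertex models at roots of unity*, Nucl. Phys. B 618 (2001) 551.

[10] A. Kleshchev, R. Muth, *Imaginary Schur–Weyl duality*, arXiv:1312.6104.

[11] B. Parshall, J.-P. Wang, *Quantum linear groups*, Mem. Amer. Math. Soc. 89 (1991), no. 439.

[12] J. Rogawski, *On modules over the Hecke algebra of a p-adic group*, Invent. Math. 79 (1985) 443.

[13] I. Grojnowski, M. Vazirani, *Strong multiplicity one theorems for affine Hecke algebras of type A*, Transform. Groups 6 (2001) 143.

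[14] S. Kato, *Irreducibility of principal series representations for Hecke algebras of affine type*, J. Fac. Sci. Univ. Tokyo 28 (1981) 929.

[15] A. Lauda, M. Vazirani, *Crystals from categorified quantum groups*, Adv. Math. 228 (2011) 803.

[16] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009) 451.

[17] K. McGerty, *Generalized q-Schur algebras and quantum Frobenius*, arXiv:math/0511697.

[18] A. Beilinson, G. Lusztig, R. MacPherson, *A geometric setting for the quantum deformation of $GL_n$*, Duke Math. J. 61 (1990) 655.
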